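# Phase III without integrability: persistent oscillations exist and are not elliptic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collisionless dynamics of the particle-hole symmetric BCS model with a separable, energy-dependent interaction in the continuum limit. Simulations have suggested that the oscillating Phase III survives integrability breaking, and that its order parameter is always an elliptic function of time. We prove the first statement for a class of quenches and disprove the second. Under explicit conditions, chiefly that the Higgs frequency and its harmonics avoid the quasiparticle continuum, every sufficiently small interaction quench converges to a nonconstant periodic solution of the nonlinear equations of motion. We then show that if the form factor is strictly monotonic in $|\varepsilon|$, the order parameter has no poles in complex time. In such a model no quench, of any strength, ends in elliptic oscillations. This class includes both separable models for which elliptic fits have been reported.

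## I. Introduction

Cavity QED simulators now follow the order parameter $\Delta(t)$ of a quenched BCS system in real time [2,3]. Three kinds of long-time behavior are known. The amplitude $|\Delta|$ can vanish (Phase I), approach a nonzero constant (Phase II), or oscillate forever (Phase III) [4–6]. For the $s$-wave and $p+ip$ models, the phase diagrams have been obtained from integrability, and the Phase III oscillations are elliptic functions [7].

Much less is known without integrability. Barankov and Levitov found that an energy-dependent interaction can move the Higgs mode into the gap, where it is undamped in linear theory, and they saw persistent oscillations in simulations [8]. Subgap amplitude modes have recently been studied in linear response for more realistic interactions [9]. Scaramazza, Smacchia and Yuzbashyan [1] made a systematic study of finite quenches in nonintegrable models. They concluded from numerical evidence that Phase III persists and that its oscillations are always elliptic. In the particle-hole symmetric case their statement is

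$$\dot\Delta^2=P_4(\Delta)\quad\text{as }t\to\infty,\tag{1.1}$$

where $P_4$ is a quartic polynomial. They also showed that the two-spin reduction, which explains Eq. (1.1) in integrable models, fails here.

To our knowledge neither conclusion has been settled analytically. Linear theory does not imply persistence, because nonlinearity can drain a discrete mode into a continuum [10]. Simulations are hampered by the very long relaxation times found in Ref. [1], and a fit cannot tell an exact identity from a good approximation.

Here we prove that ground-state quenches of a nonintegrable pairing model do converge to Phase III. We also prove that Eq. (1.1) is false for every oscillating asymptotic state when the form factor is strictly monotonic.

The first proof uses the Floquet description of Refs. [1,7] and the modulation method of Soffer and Weinstein [10]. The role of nonresonance with a bounded continuum is known for lattice wave equations from the work of Cuccagna and Maeda [11]. Dephasing is treated by a Volterra equation, as in mean-field Landau damping [12]. The second proof is in the spirit of the complex-time tests of Kowalevski and Ziglin [13]. Those tests concern general solutions or conserved quantities, whereas we must exclude each individual solution.

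## II. Model and pseudospin representation

We consider the separable BCS Hamiltonian

$$\hat H=\sum_{j\lambda}\varepsilon_j\hat c^\dagger_{j\lambda}\hat c_{j\lambda}-\frac1g\hat\Delta^\dagger\hat\Delta,\qquad \hat\Delta=g\sum_jf(\varepsilon_j)\hat c_{j\downarrow}\hat c_{j\uparrow}.$$

As in Ref. [1], we work in mean field and take the continuum limit before $t\to\infty$. The levels fill the band $[-\Lambda,\Lambda]$, $\Lambda=W/2$, with density $\rho$, and sums become $\langle u\rangle=\int u\,\rho\,d\varepsilon$. Both $\rho$ and $f$ are even. The known integrable family $f^2=C_1+C_2\varepsilon$ then reduces to constant $f$.

Throughout, the pseudospins $\mathbf s=(x,y,z)$ are particle-hole symmetric: $x$ is even in $\varepsilon$, while $y$ and $z$ are odd. Then $\Delta$ is real and

$$\dot{\mathbf s}=\mathbf b_\Delta\times\mathbf s,\qquad \mathbf b_\Delta=(-2f\Delta,0,2\varepsilon),\qquad \Delta=g\langle fx\rangle.\tag{2.1}$$

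This is a polynomial differential equation in the Banach space of bounded functions of $\varepsilon$. It conserves the symmetry, the lengths $|\mathbf s|$, and the energy $H=\langle2\varepsilon z\rangle-\Delta^2/g$. Its solutions are therefore global and analytic in $t$.

The ground state with gap $\Delta_0$ is $\mathbf s=\boldsymbol\sigma_0/2$, where

$$\boldsymbol\sigma_0=\frac{(f\Delta_0,0,-\varepsilon)}{E},\qquad E=\sqrt{\varepsilon^2+f^2\Delta_0^2},\qquad g\Big\langle\frac{f^2}{2E}\Big\rangle=1.\tag{2.2}$$

In an interaction quench we start from the ground state with gap $\Delta_{0i}$ and evolve with the coupling $g$ whose equilibrium gap is $\Delta_0$.

## III. Main results

The Higgs frequency is a zero of the function [8]

$$d(\omega)=g\Big\langle\frac{f^2}{2E}\,\frac{4f^2\Delta_0^2-\omega^2}{4E^2-\omega^2}\Big\rangle.\tag{3.1}$$

Our first result uses three assumptions.

- **(A1)** $f$ and $\rho$ are smooth on the real line. The density is positive for $|\varepsilon|<\Lambda$ and zero elsewhere. The form factor is positive and strictly decreasing on $[0,\Lambda]$.
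- **(A2)** $E'(\varepsilon)>0$ on $(0,\Lambda]$, and $E''(0)>0$.

We show in Sect. IV that $d$ then has exactly one zero $\omega_0$ in $(0,2E(0))$.

- **(A3)** No integer multiple of $\omega_0$ lies in the continuum $[2E(0),2E(\Lambda)]$.

**Theorem 1.** *Assume (A1)–(A3) and fix $1<p<3/2$. If $\eta=|\Delta_{0i}-\Delta_0|>0$ is small enough, there are a $2\pi$-periodic function $F_\infty$ and constants $\omega_\infty,\theta_\infty$ such that, for all $t\ge0$,*

$$|\Delta(t)-F_\infty(\omega_\infty t+\theta_\infty)|\le C\eta(1+t)^{-p}+C\eta^2(1+t)^{1-p}.\tag{3.2}$$

*Moreover, $\omega_\infty=\omega_0+O(\eta^2)$ and*

$$F_\infty(\theta)=\Delta_0+\frac{2d(0)\,(\Delta_{0i}-\Delta_0)}{\omega_0|d'(\omega_0)|}\cos\theta+O(\eta^2).\tag{3.3}$$

*In particular, $F_\infty$ is not constant.*

We will see that $3f(\Lambda)^2\Delta_0^2>\Lambda^2$ implies (A3). For the Lorentzian coupling $f=\gamma/\sqrt{\gamma^2+\varepsilon^2}$ and any $\rho$ as in (A1), the theorem therefore applies when

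$$\Delta_0<\gamma,\qquad 3\gamma^2\Delta_0^2>\Lambda^2(\gamma^2+\Lambda^2).$$

An example is $\gamma=W$, $\Delta_0=0.4W$, the values in Fig. 1(c,d) of Ref. [1]. If $3\Delta_0^2>\Lambda^2$, both inequalities hold for all large $\gamma$. Small quenches of the $s$-wave model, $\gamma=\infty$, end in Phase II [4,7], so these oscillations owe their existence to integrability breaking.

The second result needs no smallness, smoothness or nonresonance.

**Theorem 2.** *Let $\rho\ge0$ be integrable, and let $f$ be continuous, positive and strictly monotonic on $[0,\Lambda]$. For every solution of Eq. (2.1) with bounded initial data:*

*(i) No analytic continuation of $\Delta(t)$ has a pole.*

*(ii) No locally uniform limit of $\Delta(t_k+t)$, with $t_k\to\infty$, is a nonconstant elliptic function.*

*(iii) If $\dot\Delta^2-P(\Delta)\to0$ as $t\to\infty$ for a polynomial $P$ of degree at least three, then $\Delta(t)$ tends to a constant.*

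Theorem 2 covers the flat density of states with the Lorentzian, cube root and exponential couplings of Ref. [1], for every finite $\gamma$. The elliptic fits reported there for separable models are for the first and the last of these. Together, the two theorems give ground-state quenches that converge to periodic oscillations and violate Eq. (1.1).

Sections IV–VI prove Theorem 1, and Sect. VII proves Theorem 2.

## IV. Stability analysis of the ground state

Let $Q_0$ be the rotation matrix with columns $(\varepsilon,0,f\Delta_0)/E$, $-\hat{\mathbf y}$ and $\boldsymbol\sigma_0$. For a vector in a rotated frame we write $V_\perp=V_1+iV_2$. For the spin $\mathbf w$ itself we write $\xi=w_\perp$ and $n=w_3$. The equation $\dot{\mathbf w}=\mathbf V\times\mathbf w$ then reads

$$\dot\xi=iV_3\xi-iV_\perp n,\qquad \dot n=\operatorname{Im}(\bar V_\perp\xi).\tag{4.1}$$

Setting $\mathbf s=Q_0\mathbf w$ and $\Delta=\Delta_0+\delta$, and linearizing, we find

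$$\dot\xi=-2iE\xi+i\kappa\delta,\qquad \delta=g\langle\kappa\operatorname{Re}\xi\rangle,\qquad \kappa=f\varepsilon/E.\tag{4.2}$$

The response kernel is $g\langle\kappa^2\sin2Et\rangle$. It is $O(t^{-3/2})$ by Eq. (A.1) of Appendix A. One minus its Laplace transform,

$$D(s)=1-g\Big\langle\frac{2E\kappa^2}{s^2+4E^2}\Big\rangle,$$

is therefore continuous on $\operatorname{Re}s\ge0$. The gap equation gives $D(i\omega)=d(\omega)$ outside the continuum.

**Lemma 1.** *Under (A1) and (A2), the only zeros of $D$ in $\operatorname{Re}s\ge0$ are simple zeros at $\pm i\omega_0$, and $2f(\Lambda)\Delta_0<\omega_0<2E(0)$.*

*Proof.* On $(0,2E(0))$ we have $d'<0$. Equation (3.1) is positive at $\omega=2f(\Lambda)\Delta_0$ and negative at $\omega=2f(0)\Delta_0=2E(0)$. This gives $\omega_0$, and also $d(0)>0$.

Inside the continuum, $\operatorname{Im}D(i\omega)$ is a nonzero multiple of $\rho\kappa^2/E'$ at $2E=|\omega|$. For $|\omega|\ge2E(\Lambda)$ we have $d>1$. For $\operatorname{Re}s>0$, either $s^2$ is not real and $\operatorname{Im}D\neq0$, or $s$ is real and $D(s)>d(0)$. ∎

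If $3f(\Lambda)^2\Delta_0^2>\Lambda^2$, then $\omega_0>2f(\Lambda)\Delta_0>E(\Lambda)$, and (A3) follows.

The Higgs mode is the solution $\delta=\cos\theta$, $\xi=\psi(\theta)$, $\theta=\omega_0t$, of Eq. (4.2), where

$$\psi(\theta)=\chi\Big(\cos\theta-\frac{i\omega_0}{2E}\sin\theta\Big),\qquad \chi=\frac{2E\kappa}{4E^2-\omega_0^2}.$$

Define $I=\langle\chi^2/2E\rangle$ and

$$m_0[\xi]=g\langle\kappa\operatorname{Re}\xi\rangle,\quad m_1[\xi]=g\Big\langle\frac{\chi\operatorname{Re}\xi}{2E}\Big\rangle,\quad m_2[\xi]=g\langle\chi\operatorname{Im}\xi\rangle.$$

We have $g\langle\chi\kappa\rangle=1$ and $2E\chi=\kappa+\omega_0^2\chi/2E$. Hence, for any $\xi$ and any real $\delta$,

$$\begin{aligned}m_1[-2iE\xi+i\kappa\delta]&=m_2[\xi], & m_1[\psi]&=gI\cos\theta,\\ m_2[-2iE\xi+i\kappa\delta]&=\delta-m_0[\xi]-\omega_0^2m_1[\xi], & m_2[\psi]&=-gI\omega_0\sin\theta.\end{aligned}\tag{4.3}$$

## V. Phase III asymptotic solution

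### A. External driving

Following Ref. [1], we first treat the order parameter as given. Let $X$ be the space of continuous even $2\pi$-periodic functions. Take $\Delta=F(\omega t)$, with $(F,\omega)$ near $(\Delta_0,\omega_0)$ in $X\times\mathbb R$. Let $U(\varepsilon,\theta)$ be the spin propagator from time $0$ to time $\theta/\omega$.

At $(\Delta_0,\omega_0)$, the matrix $U(\varepsilon,2\pi)$ is the rotation about $\boldsymbol\sigma_0$ by $-4\pi E/\omega_0$. By (A3) it is never the identity, so its eigenvalue $1$ is simple. For nearby $(F,\omega)$ it is thus a rotation by $-2\pi\Omega/\omega$ about a unit vector $\boldsymbol\sigma(0)$, with $\Omega$ near $2E$ and $\boldsymbol\sigma(0)$ near $\boldsymbol\sigma_0$.

The vector $\boldsymbol\sigma(\theta)=U(\theta)\boldsymbol\sigma(0)$ is the unique periodic unit solution near $\boldsymbol\sigma_0$. Uniqueness and the time reversal $(\theta,y)\to(-\theta,-y)$ show that $\sigma^x$ is even in $\theta$ and that $\sigma^y(0)=0$.

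Let $Q(0)$ have columns $-\hat{\mathbf y}\times\boldsymbol\sigma(0)$, $-\hat{\mathbf y}$ and $\boldsymbol\sigma(0)$. Set

$$Q(\theta)=U(\theta)\,Q(0)\,R(\Omega\theta/\omega),$$

where $R$ is the rotation about the third axis $\mathbf e_3$. This frame is periodic, and its third column is $\boldsymbol\sigma$. In it the driven spin obeys $\dot{\mathbf w}=-\Omega\mathbf e_3\times\mathbf w$.

The quantities $Q$, $\partial_\theta Q$ and $\Omega$ are smooth in $(\varepsilon,F,\omega)$, uniformly in $\theta$. For constant $F$, the frame does not depend on $\theta$ and $\boldsymbol\sigma$ is parallel to $\mathbf b_F$. The construction respects particle-hole symmetry, so $\Omega$ and $n$ are even in $\varepsilon$ and $\xi$ is odd.

### B. Self-consistent solutions

Dephasing is decay of averages against smooth functions. We measure it with the norm

$$\|u\|_*=\sup\{|\langle u\varphi\rangle|:\|\varphi\|_{C^3}\le1\},$$

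where $C^3$ refers to $\varepsilon\in[-\Lambda,\Lambda]$. Note that $\|\varphi u\|_*\le C\|\varphi\|_{C^3}\|u\|_*$. Let $\mathcal Y$ be the completion of the bounded even real functions in this norm.

For a bounded profile $n(\varepsilon)$, the configuration $n\boldsymbol\sigma(\omega t)$ solves Eq. (2.1) when

$$\mathcal G(F,\omega,n)\equiv F-g\langle fn\sigma^x\rangle=0.\tag{5.1}$$

**Lemma 2.** *For $(a,n)$ near $(0,\frac12)$ in $\mathbb R\times\mathcal Y$, Eq. (5.1) has a smooth family of solutions $F(\theta;a,n)$, $\omega(a,n)$. With $\tilde\eta=|a|+\|n-\frac12\|_*$,*

$$F=\Delta_*(n)+a\cos\theta+O(|a|\tilde\eta),\qquad \Delta_*(\tfrac12)=\Delta_0,\qquad\omega(0,\tfrac12)=\omega_0.$$

*Replacing $a$ by $-a$ shifts $\theta$ by $\pi$ in $F$ and leaves $\omega$ unchanged.*

*Proof.* We use the Crandall–Rabinowitz argument [14] with $n$ as a parameter. The map $\mathcal G:X\times\mathbb R\times\mathcal Y\to X$ is smooth. By Eq. (4.2), its $F$-derivative at $(\Delta_0,\omega,\frac12)$ multiplies $\cos k\theta$ by $d(k\omega)$. This derivative is the identity minus a compact operator, because $\sigma^x$ is $C^1$ in $\theta$. At $\omega_0$ it is therefore invertible on the functions orthogonal to $\cos\theta$, by Lemma 1 and (A3).

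Since $d(0)\ne0$, there is a constant solution $\Delta_*(n)$, which does not depend on $\omega$. Now put $F=\Delta_*(n)+a(\cos\theta+v)$, with $v$ orthogonal to $\cos\theta$. The map $\mathcal G/a$ is smooth. Its derivative in $(v,\omega)$ at the base point is invertible because $d'(\omega_0)\ne0$. The implicit function theorem gives the family, and uniqueness gives the symmetry. ∎

The choice $n=\frac12$ gives exactly periodic solutions with spins of full length. Their construction does not use smoothness of $\rho$ at the band edges, so they exist for the flat density of states as well.

From now on $Q$, $\boldsymbol\sigma$ and $\Omega$ are evaluated on this family. Smoothness and Eq. (4.2) give, in every $C^k$ norm in $\varepsilon$,

$$\begin{gathered}Q=Q_0+O(\tilde\eta),\quad \Omega=2E+O(\tilde\eta),\quad \partial_\theta Q=O(|a|),\quad (Q^T\mathbf b_F)_\perp=O(|a|),\\ (Q^T\partial_a\boldsymbol\sigma)_\perp=2\psi+O(\tilde\eta),\qquad (Q^T\partial_\theta\boldsymbol\sigma)_\perp=2a\psi'+O(|a|\tilde\eta).\end{gathered}\tag{5.2}$$

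### C. Energy

For any state and any number $F$,

$$H=\langle\mathbf b_F\cdot\mathbf s\rangle+\frac{F^2-(\Delta-F)^2}{g}.\tag{5.3}$$

Let $\mathcal E(a,n)$ be the energy of the periodic solution $n\boldsymbol\sigma$. It is smooth, independent of $\theta$, and even in $a$.

Evaluate $\mathcal E(a,\frac12)$ at $\theta=\pi/2$, using Eq. (5.3) with $F=\Delta_0$. In the frame $Q_0$ we have $\xi=a\psi+O(a^2)$ and $w_3=\frac12-|\xi|^2+O(a^4)$, while $\Delta-\Delta_0=O(a^2)$. Hence $\mathcal E(a,\frac12)=\mathcal E(0,\frac12)+I\omega_0^2a^2+O(a^3)$. Evenness in $a$ then gives

$$\partial_a\mathcal E=a\,[\,2I\omega_0^2+O(\tilde\eta)\,].\tag{5.4}$$

## VI. Relaxation to Phase III

### A. Moving frame

We write the quench solution as

$$\mathbf s=Q(\theta;a,n)\,\mathbf w,\qquad w_3=n,\qquad m_1[\xi]=m_2[\xi]=0,\tag{6.1}$$

with time-dependent $\theta$, $a$ and $n$, and set $\delta=\Delta-F(\theta;a,n)$. The profile that labels the frame is thus the actual longitudinal spin component. The two constraints remove the Higgs mode from $\xi$.

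At $t=0$ we take $\theta=0$. Since $y=0$, we have $\operatorname{Im}\xi=0$ and $m_2=0$. We solve the remaining conditions for $(a,n)$ by the implicit function theorem at $\Delta_{0i}=\Delta_0$. The Jacobian there is triangular, with diagonal entries $-gI$ and the identity.

It follows that $\xi(0)=O(\eta)$ and $n(0)=(\frac14-|\xi(0)|^2)^{1/2}=\frac12+O(\eta^2)$, both in $C^3$. To first order, $\xi(0)=(\Delta_{0i}-\Delta_0)\kappa/2E-a\chi$. Using $g\langle\chi\kappa/4E^2\rangle=d(0)/\omega_0^2$ and $d'(\omega_0)=-2\omega_0gI$, we obtain from $m_1=0$

$$a(0)=\frac{2d(0)(\Delta_{0i}-\Delta_0)}{\omega_0|d'(\omega_0)|}+O(\eta^2).\tag{6.2}$$

We now use a continuity argument. Suppose that Eq. (6.1) holds on $[0,T]$, with

$$\|\xi\|_*\le B\eta(1+t)^{-p},\qquad |a-a(0)|\le\tfrac12|a(0)|,\qquad \|n-\tfrac12\|_*\le\eta.\tag{6.3}$$

We will improve all three bounds for a suitable $B\geq1$. Constants implied by $\lesssim$ and $O$ are independent of $B$, $T$ and $\eta$. We take $\eta$ small depending on $B$.

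### B. Slow variables

Differentiating Eq. (6.1) gives $\dot{\mathbf w}=(-\Omega\mathbf e_3+\mathbf V)\times\mathbf w$, where

$$\mathbf V\times\mathbf w=-2f\delta\,(Q^T\hat{\mathbf x})\times\mathbf w-Q^T\big[(\dot\theta-\omega)\partial_\theta Q+\dot a\,\partial_aQ+\partial_nQ[\dot n]\big]\mathbf w.$$

Let $r=|\dot a|+|a(\dot\theta-\omega)|+\|\dot n\|_*$. By Eq. (5.1), only the transverse part of $\mathbf w$ contributes to $\delta$. Equations (4.1) and (5.2) therefore give

$$\begin{gathered}|\delta-m_0[\xi]|\lesssim\eta\|\xi\|_*,\qquad \|\dot n\|_*\lesssim(|\delta|+r)\|\xi\|_*,\\ \|\mathbf V+2f\delta\,Q_0^T\hat{\mathbf x}\|_{C^3}\lesssim\eta|\delta|+r,\end{gathered}\tag{6.4}$$

as well as

$$\big\|\dot\xi+2iE\xi-i\kappa\delta+\dot a\psi+a(\dot\theta-\omega)\psi'\big\|_*\lesssim(\eta+|\delta|+r)\|\xi\|_*+\eta r+\|\dot n\|_*.\tag{6.5}$$

Apply $m_1$ and $m_2$ to the expression inside the norm in Eq. (6.5). The term $\dot\xi$ drops out by the constraints. By Eq. (4.3), the next two terms leave only $m_0[\xi]-\delta$. The last two give a rotation of $(\dot a,\,a(\dot\theta-\omega))$, up to fixed nonzero factors. Absorbing the small multiples of $r$, we find

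$$|\delta|\lesssim\|\xi\|_*,\qquad r\lesssim B\eta\|\xi\|_*,\qquad \|\dot n\|_*\lesssim\|\xi\|_*^2.\tag{6.6}$$

The same calculation at fixed $\mathbf s$ concerns the Jacobian of $(m_1,m_2,n-w_3)$ in the variables $(da,\,a\,d\theta,\,dn)$. It shows that this Jacobian is a small perturbation of an invertible triangular operator. The decomposition (6.1) therefore continues, with $C^1$ dependence on time, as long as Eq. (6.3) holds.

Integrating Eq. (6.6) gives

$$|a-a(0)|+\|n-\tfrac12\|_*\lesssim B^2\eta^2,\qquad \|n(t)-n(T)\|_*\lesssim B^2\eta^2(1+t)^{1-2p}.\tag{6.7}$$

This improves the last two bounds in Eq. (6.3).

Integration alone makes $a$ converge only as $t^{1-p}$, which is too slow to control the precession phases. Energy conservation recovers the lost power. By Eq. (5.3),

$$H=\mathcal E(a,n)+\operatorname{Re}\big\langle\overline{(Q^T\mathbf b_F)_\perp}\;\xi\big\rangle-\delta^2/g.$$

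The last two terms are $O(B^2\eta^2(1+t)^{-p})$. We compare the times $t$ and $T$, use Eq. (6.7) with $2p-1>p$, and note that $|\partial_a\mathcal E|\gtrsim\eta$ by Eq. (5.4). The result is

$$|a(t)-a(T)|+\|\Omega(t)-\Omega(T)\|_{C^3}\lesssim B^2\eta(1+t)^{-p}.\tag{6.8}$$

### C. Dephasing

Freeze the precession frequency at $\Omega_T=\Omega(T)$ and include $(\Omega_T-\Omega(t))\mathbf e_3$ in $\mathbf V$. This does not change $V_\perp$. By Eqs. (6.4), (6.6) and (6.8), in $C^3$,

$$\mathbf V=O\big(B^2\eta(1+t)^{-p}\big),\qquad V_\perp n(0)=-\kappa\delta+O\big(B^2\eta^2(1+t)^{-p}\big).$$

Lemma 3 of Appendix A, with $\nu=CB^2\eta$, and Eq. (A.1) now give

$$\Big\|\xi(t)-i\int_0^te^{-i\Omega_T(t-\tau)}\kappa\,\delta(\tau)\,d\tau\Big\|_*\lesssim(\eta+B^4\eta^2)(1+t)^{-p}.\tag{6.9}$$

Applying $m_0$ to Eq. (6.9) would give a Volterra equation that resonates at $\omega_0$. But $m_2[\xi]=0$, so we may apply $m_0-2\omega_0m_2$ instead. With the first bound in Eq. (6.4), we obtain

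$$\begin{gathered}\delta=K_{\Omega_T}*\delta+O\big((\eta+B^4\eta^2)(1+t)^{-p}\big),\\ K_\Omega(t)=g\langle\kappa^2\sin\Omega t-2\omega_0\chi\kappa\cos\Omega t\rangle.\end{gathered}\tag{6.10}$$

Partial fractions and $D(i\omega_0)=0$ show that the Laplace transform of $K_{2E}$ satisfies

$$1-\hat K_{2E}(s)=D(s)\,\frac{(s+\omega_0)^2}{s^2+\omega_0^2}.$$

By Lemma 1, this has no zeros in $\operatorname{Re}s\ge0$.

The difference $K_{\Omega_T}-K_{2E}$ is both $O((1+t)^{-3/2})$ and $O(\eta t)$. It is therefore $O(\eta^q(1+t)^{-p})$, with $q=(3-2p)/5>0$. Write $\|\delta\|_p=\sup_{[0,T]}(1+t)^p|\delta|$. Lemma 4 of Appendix B gives

$$\|\delta\|_p\lesssim\eta+B^4\eta^2+\eta^q\|\delta\|_p.$$

We absorb the last term and return to Eq. (6.9). This gives $\|\xi\|_*\le C_1(\eta+B^4\eta^2)(1+t)^{-p}$, with $C_1$ independent of $B$. Choose $B\ge4C_1$, large enough that the first bound in Eq. (6.3) is strict at $t=0$, and then take $B^4\eta\le1$. That bound is improved by a factor of two. Hence Eq. (6.3) holds for all time.

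### D. The limit

By Eqs. (6.7) and (6.8), $(a,n)$ converges to some $(a_\infty,n_\infty)$ with error $O(\eta(1+t)^{-p})$. Let $F_\infty$ and $\omega_\infty$ be the corresponding member of the family in Lemma 2. Equation (6.6) gives $\dot\theta-\omega_\infty=O(\eta(1+t)^{-p})$, so

$$\theta=\omega_\infty t+\theta_\infty+O\big(\eta(1+t)^{1-p}\big),\qquad \Delta=F_\infty(\theta)+O\big(\eta(1+t)^{-p}\big).$$

Since $F_\infty'=O(\eta)$, Eq. (3.2) follows. Equations (6.2) and (6.7) and Lemma 2 give Eq. (3.3) and the frequency. This proves Theorem 1. ∎

## VII. Integrability breaking forbids elliptic oscillations

Near a pole of $\Delta$, each spin grows at a rate set by its own $f(\varepsilon)$. We show that a continuum of different rates cannot add up to reproduce the pole.

### A. Approach to a pole

Suppose that a continuation of $\Delta$ has a pole of order $m$, and shift it to $t=0$. For given $\Delta$ the spin equation is linear, so $\mathbf s$ continues along any path on which $\Delta$ is analytic. At each point of the path it is bounded in $\varepsilon$. The identities $\Delta=g\langle fx\rangle$ and $\dot\Delta=-2g\langle f\varepsilon y\rangle$ continue with it.

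Suppose first that $m=1$ and the residue is real. Then $\operatorname{Im}\Delta$ is bounded as $t\downarrow0$ along the real direction. The real part of $\Delta$ only generates rotations, so $\mathbf s$ stays bounded, uniformly in $\varepsilon$. Hence $\Delta$ is bounded, a contradiction.

In all other cases, introduce a sign $\varsigma=\pm1$ and set

$$\zeta=2i\varsigma\!\int\!\Delta\,dt,\qquad h=\frac{dt}{d\zeta},\qquad Y=(y-i\varsigma z,\;x,\;y+i\varsigma z)^T.$$

The equations of motion become

$$\frac{dY}{d\zeta}=(f\Sigma+\varepsilon hG)Y,\qquad \Sigma=\mathrm{diag}(1,0,-1),\qquad G=\begin{pmatrix}0&2&0\\-1&0&-1\\0&2&0\end{pmatrix},\tag{7.1}$$

and self-consistency gives

$$\dot\Delta=-g\langle f\varepsilon(Y_1+Y_3)\rangle.\tag{7.2}$$

We claim that there is a path $t(\zeta)$, with $\zeta$ real and $\zeta_0\le\zeta<\infty$, that ends at the pole and has two properties.

**(a)** The function $h$ is integrable. For all small $v_0>0$,

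$$h(\zeta)=\int_0^{v_0}e^{-v\zeta}\hat h(v)\,dv+O(e^{-v_0\zeta}),\qquad|\hat h(v)|\le Cv^\alpha,$$

where $\alpha>0$ and $C$ do not depend on $v_0$.

**(b)** The Laplace transform in $\zeta$ of $\dot\Delta(t(\zeta))$ extends meromorphically to $\operatorname{Re}s>0$, with at most two poles.

Let $m=1$, with nonreal residue $R_0$. Choose $\varsigma$ so that $\beta=i\varsigma/2R_0$ has positive real part. Then $e^{-\beta\zeta}$ equals $t$ times a nonvanishing holomorphic function, so $t$ is a holomorphic function of $e^{-\beta\zeta}$. Thus $h=O(|e^{-\beta\zeta}|)$, and (a) holds with $\hat h=0$. Also $\dot\Delta=c_2e^{2\beta\zeta}+c_1e^{\beta\zeta}+O(1)$, which gives (b).

Let $m\ge2$. Then $\zeta=\text{const}\cdot t^{1-m}[1+o(1)]$ in any sector at $t=0$. By Rouché's theorem this map has a holomorphic inverse on a half-plane $\operatorname{Re}\zeta\ge L>0$. There $h=O(|\zeta|^{-1-\alpha})$, with $\alpha=1/(m-1)$. Let $\hat h$ be the inverse Laplace transform of $h$. Taking the inversion contour at $\operatorname{Re}\zeta=L+1/v$ gives $|\hat h(v)|\le Cv^\alpha e^{Lv}$, which proves (a). Since $\dot\Delta$ grows only as a power of $\zeta$, (b) holds too.

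### B. The growing solution

Take $v_0\le\frac12\min f$ and set

$$Y_+=e^{f\zeta}\Big(\mathbf e_1+\int_0^{v_0}e^{-v\zeta}k(\varepsilon,v)\,dv\Big).$$

This solves Eq. (7.1) up to $O(e^{(f-v_0)\zeta})$ if $k$ is bounded and

$$\mathrm{diag}(-v,\;f-v,\;2f-v)\,k=\varepsilon G\,(\hat h\,\mathbf e_1+\hat h*k),\qquad0<v\le v_0.$$

The first component of $G\mathbf e_1$ vanishes, so the source stays bounded when we divide by the diagonal matrix. After this division, the operator acting on $k$ has supremum norm $O(v_0^\alpha)$. For small $v_0$ there is thus a solution $k$, bounded uniformly in $\varepsilon$.

We compare $Y$ with $Y_+$ by Levinson's method [15]. Increase $\zeta_0$ until $\int_{\zeta_0}^\infty|h|\,d\zeta$ is small. By Gronwall's inequality, $e^{-f\zeta}Y$ is bounded. Its first component has an integrable derivative and tends to a bounded limit $c(\varepsilon)$.

The difference $Z=Y-cY_+$ satisfies $e^{-f\zeta}Z_1\to0$ and

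$$Z'=f\Sigma Z+u,\qquad u=\varepsilon hGZ+c\,O(e^{(f-v_0)\zeta}).$$

Integrate the first component from infinity, $Z_1=-\int_\zeta^\infty e^{f(\zeta-\zeta')}u_1\,d\zeta'$, and the other two from $\zeta_0$. The resulting equation is a contraction in the norm $\sup e^{-\lambda\zeta}|Z|$ for every $\lambda\in[0,f]$.

We know that $Z$ is its solution for $\lambda=f$. By linearity and uniqueness, $Z$ is the sum of two parts. The part generated by the data at $\zeta_0$ has finite norm for $\lambda=0$, and the part generated by the source has finite norm for $\lambda=f-v_0$. Therefore, uniformly in $\varepsilon$,

$$|Y-cY_+|\le C\big(1+|c|\,e^{(f-v_0)\zeta}\big).\tag{7.3}$$

### C. Self-consistency

If $c\rho=0$ almost everywhere, Eq. (7.3) shows that $\Delta=g\langle fY_2\rangle$ is bounded along the path. This is impossible at a pole.

Otherwise, use particle-hole symmetry to restrict Eq. (7.2) to $\varepsilon>0$. Let $\mu_0$ be the image of the measure $-2gf\varepsilon c\rho\,d\varepsilon$ under the map $\lambda=f(\varepsilon)$. *Since $f$ is strictly monotonic, $\mu_0$ is nonzero and has no atoms.* Let $f_*$ be the top of its support. Then $c\rho=0$ almost everywhere on the set where $f>f_*$.

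Inserting Eq. (7.3) into Eq. (7.2), we obtain

$$\dot\Delta=\int e^{\lambda\zeta}\,d\mu(\lambda)+O(e^{(f_*-v_0)\zeta}),\qquad d\mu=d\mu_0+j(\lambda)\,d\lambda,\tag{7.4}$$

where

$$j(\lambda)=\int_{\lambda<\lambda'<\lambda+v_0}(k_1+k_3)\big(f^{-1}(\lambda'),\lambda'-\lambda\big)\,d\mu_0(\lambda').$$

Take the Laplace transform of Eq. (7.4) over $[\zeta_0,\infty)$. By property (b), the Cauchy transform

$$\int\frac{e^{\lambda\zeta_0}\,d\mu(\lambda)}{s-\lambda}$$

extends meromorphically to $\operatorname{Re}s>f_*-v_0$, with at most two poles. It has no jump across the real axis there. By the Stieltjes inversion formula, the part of $\mu$ above $f_*-v_0$ is supported on those poles. Since $\mu$ has no atoms, this part is zero.

On $J=(f_*-\ell,f_*]$ with $\ell<v_0$, we thus have $d\mu_0=-j\,d\lambda$. We also have $|j|\le C|\mu_0|(J)$ there, because $k$ is bounded. Hence

$$|\mu_0|(J)\le C\ell\,|\mu_0|(J).$$

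For small $\ell$ this forces $|\mu_0|(J)=0$, contradicting the definition of $f_*$. Part (i) of Theorem 2 is proved.

In the $s$-wave model, by contrast, $\mu_0$ is a single atom at $\lambda=1$. It matches the term $e^{2\beta\zeta}$ when the residue is $\pm i$, which is the residue of the known Jacobi-dn solution [5].

### D. Asymptotic states

Let $\Delta(t_k+t)\to\Delta_\infty(t)$ locally uniformly. Along a subsequence, $\mathbf s(t_k)$ has a weak-$*$ limit in $L^\infty$. The spin propagators converge, uniformly in $\varepsilon$, to the propagator for $\Delta_\infty$. Thus $\mathbf s(t_k+t)$ converges weak-$*$ to a bounded solution $\mathbf s_\infty(t)$ of the spin equation driven by $\Delta_\infty$, and $\Delta_\infty=g\langle fx_\infty\rangle$.

The asymptotic self-consistency of Ref. [1] is therefore exact self-consistency for the averaged spins $\mathbf s_\infty$, and part (i) applies to $\Delta_\infty$. Every nonconstant elliptic function has a pole, so part (ii) follows.

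For part (iii), note that $\Delta$, $\dot\Delta$ and $\ddot\Delta$ are bounded. Every sequence $t_k\to\infty$ thus has a subsequence with a local $C^1$ limit $\Delta_\infty$, and $\dot\Delta_\infty^2=P(\Delta_\infty)$.

Suppose that $\Delta_\infty$ is not constant. Continue $t=\int d\Delta/\sqrt{P(\Delta)}$ along a path to $\Delta=\infty$ that avoids the roots of $P$ and ends on a ray. The integral converges, so $\Delta_\infty$ diverges at a finite complex time. For degree three or four this point is a double or simple pole, contrary to (i). For higher degree, $\int|\Delta|\,|dt|$ is finite along the path. Then Gronwall's inequality keeps $\mathbf s_\infty$, and hence $\Delta_\infty$, bounded, which is again a contradiction.

All limits are therefore constant roots of $P$. By continuity, $\Delta(t)$ converges to one of them. This proves Theorem 2. ∎

### E. Accuracy of quartic fits

Equation (1.1) can still be a very good approximation. Consider the family of Lemma 2 at fixed $n$, and expand the spin equation and Eq. (5.1) in $a$. By induction, the coefficient of $a^k$ in $F$ is a cosine polynomial of degree at most $k$. By the symmetry in Lemma 2, its harmonics have the parity of $k$.

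Up to $O(a^5)$ in $C^1$, it follows that $\Delta-\Delta_*$ is a polynomial $\Phi(u,a^2)=u+\cdots$ in $u=a\cos\theta$ and $a^2$. Hence $\dot\Delta^2=\omega^2(a^2-u^2)(\partial_u\Phi)^2+O(a^6)$. Expressing $u$ through $\Delta-\Delta_*$ and dropping terms of total degree five and higher gives

$$\dot\Delta^2=P_4(\Delta)+O(a^5),$$

while $\dot\Delta^2$ itself is of order $a^2$. A good quartic fit is automatic for these small oscillations, although none of them is elliptic.

## VIII. Conclusion

Phase III does not require integrability. Under (A1)–(A3), it is the true long-time limit of every small interaction quench. The elliptic waveform, however, is destroyed by any strictly monotonic energy dependence of the coupling, however weak. This holds for quenches of any strength and for any relaxation time.

Theorem 1 requires small quenches and smooth band edges. For a band with sharp edges we have constructed periodic solutions but have not proved convergence to them. Condition (A3) also fails at weak coupling, where harmonics of the Higgs mode lie in the continuum.

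Theorem 2 does not cover nonmonotonic form factors, broken particle-hole symmetry or the spin-orbit model. The divergence of the relaxation time near integrable points and the quasiperiodic Phase IV, both reported in Ref. [1], remain without proof.

## Appendix A: Dephasing estimates

Let $\Omega$ be even and close to $2E$ in $C^5$. By (A2), its only critical point is $\varepsilon=0$, and this point is nondegenerate. If $\varphi(0)=0$, then

$$|\langle\varphi\,e^{-i\Omega\tau}\rangle|\le C\|\varphi\|_{C^3}(1+|\tau|)^{-3/2}.\tag{A.1}$$

Indeed, $\rho\varphi/\Omega'$ is $C^2$ and vanishes at the band edges, so one integration by parts gives a factor $\tau^{-1}$. Van der Corput's lemma [16] near $\varepsilon=0$, and a second integration by parts elsewhere, give the remaining $|\tau|^{-1/2}$.

We also use, for $p>1$,

$$\int_{\mathbb R}(1+|\tau|)^{-p}(1+|u-\tau|)^{-p}\,d\tau\le C(1+|u|)^{-p}.\tag{A.2}$$

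**Lemma 3.** *Let $\dot{\mathbf w}=(-\Omega\mathbf e_3+\mathbf V)\times\mathbf w$ on $[0,T]$, with $\xi$ odd in $\varepsilon$. Suppose that $\|\mathbf V\|_{C^3}\le\nu(1+t)^{-p}$, $\|\xi(0)\|_{C^3}\le\nu$ and $\|n(0)\|_{C^3}\le1$, where $1<p<3/2$. For small $\nu$,*

$$\Big\|\xi(t)-e^{-i\Omega t}\xi(0)+i\int_0^te^{-i\Omega(t-\tau)}V_\perp(\tau)\,n(0)\,d\tau\Big\|_*\le C\nu^2(1+t)^{-p}.$$

*Proof.* Since $\xi$ is odd, and so is $V_\perp$ in our application, it suffices to test against odd $\varphi$. We assume this parity of $V_\perp$ and that $n(0)$ is even.

Label $\xi$, $n$ and $\bar\xi$ by $l=1,0,-1$. Free evolution multiplies component $l$ by $e^{-il\Omega t}$. By Eq. (4.1), $\mathbf V$ changes $l$ by at most one.

Expand $\langle\varphi\,\xi(t)\rangle$ in a Dyson series in $\mathbf V$. At order $M$ there are at most $3^M$ terms. Each is an integral over $t>t_1>\dots>t_M>0$ of

$$\Big\langle A\,\exp\Big[-i\Omega\Big(t+\sum_jk_jt_j\Big)\Big]\Big\rangle,\qquad k_j\in\{0,\pm1\}.$$

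The amplitude $A$ contains $\varphi$ and so vanishes at $\varepsilon=0$. Its $C^3$ norm is at most $C^{M+1}\nu^M\prod_j(1+t_j)^{-p}$. There is an extra factor $\nu$ if the term starts from $\xi(0)$ or $\bar\xi(0)$.

Apply Eq. (A.1), and integrate over each $t_j$ in turn, using Eq. (A.2) when $k_j\ne0$. The term is then bounded by $C^{M+1}\nu^M(1+t)^{-p}$, times the possible extra $\nu$. All terms except the two displayed in the lemma contain at least two factors of $\nu$, and their sum converges geometrically. ∎

## Appendix B: The Volterra equation

**Lemma 4.** *Let $|K(t)|\le C(1+t)^{-3/2}$ and $1-\hat K(s)\ne0$ for $\operatorname{Re}s\ge0$. If $u=u_0+K*u$ on $[0,T]$ and $1<p<3/2$, then $\|u\|_p\le C\|u_0\|_p$, with $C$ independent of $T$.*

*Proof.* The Paley–Wiener theorem [17] states that an integrable kernel with $1-\hat K\ne0$ on $\operatorname{Re}s\ge0$ has an integrable resolvent kernel. This gives the estimate in the unweighted supremum norm.

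Let $w(t)=(1+\lambda t)^p$ with $0<\lambda<1$. The product $wu$ solves the same equation with source $wu_0$ and the additional term

$$\int_0^tK(t-\tau)\Big[\frac{w(t)}{w(\tau)}-1\Big](wu)(\tau)\,d\tau.$$

For $\tau\ge t/2$, the bracket is at most $C\min\{1,\lambda(t-\tau)\}$. This range contributes $O(\lambda^{1/2})\sup|wu|$.

For $\tau\le t/2$, the integral of $|K|$ times the bracket is $O(\lambda t^{1/2})$ if $\lambda t\le1$, and $O(\lambda^{p-1}t^{p-3/2})$ if $\lambda t\ge1$. Both are $O(\lambda^{1/2})$.

For a fixed small $\lambda$ the additional term can therefore be absorbed, and $w$ is comparable to $(1+t)^p$. ∎
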